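\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[margin=2.6cm]{geometry}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[colorlinks,linkcolor={black},citecolor={black},urlcolor={black}]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\sfN}{\mathsf{N}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[A short proof of the characterisation of gradient flows]
{A short proof of the characterisation of gradient flows for a given functional}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brooks and Maas determined when a vector field $X$ and a co-vector field $Y$ are related by $Y_\beta = g_{\alpha\beta}X^\alpha$ for some smooth Riemannian metric $g$. Near a zero of $Y$, they obtain the metric from a power series whose coefficients solve an infinite system of tensor equations. We replace this construction by one explicit formula, based on the inverse function theorem and Taylor's formula of order two. The new proof does not need their hypothesis of real analyticity. A short additional argument gives their theorem on metrics of class $C^k$.
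\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The subject of this note is the following problem:
\begin{quote}
\emph{Given a vector field $X^\alpha$ and a co-vector field $Y_\beta$ on a smooth manifold $M$, decide whether the equation $Y_\beta = g_{\alpha\beta}X^\alpha$ can be solved by a smooth Riemannian metric $g_{\alpha\beta}$.}\footnote{Repeated indices are summed. Greek indices are abstract, and Roman indices refer to coordinates.}
\end{quote}
There are three evident obstructions. The pairing of the two fields must be positive wherever $Y$ is non-zero. At a zero of $Y$, called a \emph{critical point}, $X$ must vanish too. Finally, the equation linearised at a critical point must be solvable by a scalar product. Brooks and Maas \cite[Theorem 1.1]{BM} proved that there is no further obstruction, provided that the critical points are non-degenerate and that both fields are real analytic in a chart around each of them. We give a short proof of their theorem, in which analyticity plays no role.

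\begin{theorem}[Main result]
\label{thm:main}
Let $X^\alpha$ and $Y_\beta$ be smooth, and suppose that the critical points are non-degenerate (Assumption \ref{ass:Y}). The equation $Y_\beta = g_{\alpha\beta}X^\alpha$ is solved by a smooth Riemannian metric on $M$ if and only if
\begin{enumerate}[$(i)$]
\item $X^\alpha Y_\alpha > 0$ at every non-critical point;
\item $X^\alpha = 0$ at every critical point;
\item every critical point $m$ admits a scalar product $\bar g_{\alpha\beta}$ on $T_mM$ with
\[
 \nabla_\alpha Y_\gamma|_m = \bar g_{\beta\gamma}\nabla_\alpha X^\beta|_m .
\]
\end{enumerate}
\end{theorem}

Here $\nabla$ is any connection; see Remark \ref{rem:chart}.

Let us describe the argument. As in \cite{BM}, local solutions can be glued by a partition of unity, and the only difficulty is at a critical point. There, Brooks and Maas determine the Taylor coefficients of the inverse metric recursively, estimate their growth, and sum the series. We observe instead that the components of $X$ can serve as variables near the critical point. By $(ii)$ and $(iii)$, the deficit $Y_a - \bar g_{ab}X^b$ vanishes to second order, so Taylor's formula in these variables gives
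\[
 Y_a = \bar g_{ab}X^b + Q_{abc}X^bX^c
\]
with smooth \emph{functions} $Q_{abc} = Q_{acb}$. The required local metric is then
\begin{equation}
\label{eq:formula}
 g_{ab} = \bar g_{ab} + \big(Q_{abc} + Q_{bac} - Q_{cab}\big)X^c .
\end{equation}
Indeed, this expression is symmetric in $a$ and $b$, the last two terms cancel on contraction with $X^b$, and $g = \bar g$ at the critical point.

The three-term combination in \eqref{eq:formula} is the classical one from the formula for the Christoffel symbols. It also occurs in \cite[Lemma 4.1]{BM}, where it is applied to constant tensors and yields the first-order term of the series. The new point is to apply it to the whole Taylor remainder, written as a quadratic expression in $X$ with variable coefficients. This solves the equation exactly, so there is nothing to iterate and nothing to estimate.

\subsection*{Application to gradient structures}

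For $Y_\beta = \nabla_\beta f$, the problem asks whether $\dot u = -X(u)$ is the gradient flow equation of the given function $f$ in some Riemannian metric. Corollary \ref{cor:gradient} answers this for all smooth vector fields and all Morse functions.

Brooks and Maas used the gradient case to prove that a finite-dimensional ergodic Lindblad equation is a gradient flow of the von Neumann relative entropy precisely when it satisfies \textsc{bkm}-detailed balance \cite[Theorem 1.2]{BM}. Their deduction uses only the statement of the characterisation, so it can equally be based on the proof below. We do not repeat it.

\subsection*{Structure of the paper}

In Section \ref{sec:results} we fix the setting, state the gradient case and the $C^k$ version, and discuss earlier work. Theorem \ref{thm:main} is reduced to a local statement in Section \ref{sec:proof}, and that statement is proved in Section \ref{sec:critical}. Section \ref{sec:Ck}, which is not needed for Theorem \ref{thm:main}, treats finite regularity.

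\section{Main results}
\label{sec:results}

Throughout, $M$ is a smooth $n$-dimensional manifold, Hausdorff and second countable. A \emph{metric} is a field of symmetric positive definite bilinear forms, and $\Sym_n$ is the space of real symmetric $n\times n$ matrices. We write $\sfN_Y$ for the set of critical points. Of the two hypotheses in \cite[Assumption 2.1]{BM} we keep only the first.

\begin{assumption}[Non-degeneracy]
\label{ass:Y}
At each $m \in \sfN_Y$, the bilinear form $\nabla_\alpha Y_\beta|_m$ is non-degenerate.
\end{assumption}

\begin{remark}
\label{rem:chart}
In a chart we regard $X$ and $Y$ as maps into $\R^n$, with Jacobian matrices $DX$ and $DY$. At a zero of a field, its covariant derivative is given by its Jacobian, whatever the connection. Let $\bar x$ represent a critical point. Then Assumption \ref{ass:Y} says that $DY(\bar x)$ is invertible. Given $(ii)$, condition $(iii)$ says that
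\begin{equation}
\label{eq:iii}
 DY(\bar x) = \bar G\, DX(\bar x)
 \quad\text{for some positive definite } \bar G \in \Sym_n .
\end{equation}
\end{remark}

In the gradient case, Assumption \ref{ass:Y} means that $f$ is a Morse function, and $(iii)$ can be expressed through the Hessian. Compare \cite[Corollary 2.5]{BM}, where the only critical point is a minimum.

\begin{corollary}[Gradient case]
\label{cor:gradient}
A smooth vector field $X$ is the gradient of a smooth Morse function $f$ with respect to some smooth metric if and only if
\begin{enumerate}[$(i)$]
\item $X^\alpha\nabla_\alpha f > 0$ at every non-critical point of $f$;
\item $X^\alpha = 0$ at every critical point of $f$;
\item at every critical point of $f$, the bilinear form $(\nabla_\alpha\nabla_\gamma f)(\nabla_\beta X^\gamma)$ is symmetric and positive definite.
\end{enumerate}
\end{corollary}

\begin{proof}
We apply Theorem \ref{thm:main} to $Y_\beta = \nabla_\beta f$. Only the third condition needs translation. The Hessian $H := DY(\bar x)$ is symmetric and invertible. With $\Lambda := DX(\bar x)$, condition \eqref{eq:iii} holds if and only if $\Lambda H^{-1}$ is symmetric and positive definite. This is equivalent to the same property of the congruent matrix $H(\Lambda H^{-1})H = H\Lambda$.
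\end{proof}

For $Y_\beta = \nabla_\beta f$, B\'arta, Chill and Fa\v{s}angov\'a \cite{BCF} constructed a metric away from the critical points and asked when it extends across them. As explained in \cite[Section 2]{BM}, B\'il\'y \cite{Bily} obtained a continuous extension under a condition corresponding to $(iii)$. The problem is easier if the tensor is not required to be symmetric. Representations of that kind go back at least to McLachlan, Quispel and Robidoux \cite{MQR}. Cieliebak \cite[Lemma 2(b)]{Cie} obtains a smooth positive tensor near a Morse critical point by writing $X(x) = A(x)x$ and inverting $A(x)$. Our argument is close in spirit to his, but it expands one order further, and this makes room for the symmetrisation \eqref{eq:formula}. To our knowledge, the power series argument of \cite{BM} is the only earlier proof of their theorem.

We also recover \cite[Theorem 2.6]{BM}. Note that for smooth fields this result gives a metric of class $C^k$ for each finite $k$, whereas Theorem \ref{thm:main} gives a single metric of class $C^\infty$.

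\begin{theorem}[Metrics of class $C^k$]
\label{thm:Ck}
Let $k \geq 0$ be an integer, let $X^\alpha$ and $Y_\beta$ be of class $C^{k+1}$, and let Assumption \ref{ass:Y} hold. Then conditions $(i)$--$(iii)$ of Theorem \ref{thm:main} are necessary and sufficient for $Y_\beta = g_{\alpha\beta}X^\alpha$ to be solved by a metric of class $C^k$ on $M$.
\end{theorem}

\section{Proof of the main result}
\label{sec:proof}

We solve the equation separately on $M\setminus\sfN_Y$ and near each critical point. On $M\setminus\sfN_Y$ we use a formula known in optimisation as the BFGS update; see \cite{DM}.

\begin{theorem}[Solution away from the critical points]
\label{thm:noncrit}
If $X^\alpha$ and $Y_\beta$ are smooth and satisfy $(i)$, then there is a smooth metric on $M\setminus\sfN_Y$ with $Y_\beta = g_{\alpha\beta}X^\alpha$.
\end{theorem}

\begin{proof}
Choose any smooth metric $h$ on $M$ and put $W_\beta := h_{\alpha\beta}X^\alpha$. On $M\setminus\sfN_Y$ we have $X^\gamma Y_\gamma > 0$, hence also $X^\gamma W_\gamma>0$, and we set
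\begin{equation}
\label{eq:BFGS}
 g_{\alpha\beta} := \frac{Y_\alpha Y_\beta}{X^\gamma Y_\gamma}
 + \Big( h_{\alpha\beta} - \frac{W_\alpha W_\beta}{X^\gamma W_\gamma} \Big).
\end{equation}
By the Cauchy--Schwarz inequality, the form in parentheses is positive semidefinite, and its kernel is the line spanned by $X$. The first term is positive semidefinite, is positive on $X$, and maps $X$ to $Y$. So $g$ is a metric with the required property.
\end{proof}

\begin{theorem}[Solution near a critical point]
\label{thm:crit}
If $X^\alpha$ and $Y_\beta$ are smooth and satisfy Assumption \ref{ass:Y}, $(ii)$ and $(iii)$, then every $m\in\sfN_Y$ has an open neighbourhood $U_m$ carrying a smooth metric with $Y_\beta = g_{\alpha\beta}X^\alpha$.
\end{theorem}

We postpone the proof of Theorem \ref{thm:crit} to Section \ref{sec:critical} and deduce the main result.

\begin{proof}[Proof of Theorem \ref{thm:main}]
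Suppose that a metric $g$ solves the equation. Then $X$ and $Y$ have the same zeros, and $X^\alpha Y_\alpha = g_{\alpha\beta}X^\alpha X^\beta > 0$ elsewhere. This gives $(i)$ and $(ii)$. In a chart around a critical point $\bar x$, let $G(x)$ be the matrix of $g$. Continuity of $G$ gives
\[
 Y(x) = G(x)X(x) = G(\bar x)\,DX(\bar x)(x-\bar x) + o(|x-\bar x|),
\]
so \eqref{eq:iii} holds with $\bar G = G(\bar x)$.

Conversely, assume $(i)$--$(iii)$. The open sets $M\setminus\sfN_Y$ and $U_m$, $m\in\sfN_Y$, cover $M$. By Theorems \ref{thm:noncrit} and \ref{thm:crit}, each of them carries a smooth metric solving the equation. Denote these metrics by $g_j$, and let $(\chi_j)$ be a smooth partition of unity subordinate to the cover. The locally finite sum $g := \sum_j \chi_j g_j$ is smooth. At each point it is a convex combination of scalar products that map $X$ to $Y$, and is therefore such a scalar product itself.
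\end{proof}

\section{Local solutions around critical points}
\label{sec:critical}

Let $B\subseteq\R^n$ be an open ball centred at the origin. The following lemma takes the place of the power series construction in \cite[Section 4]{BM}.

\begin{lemma}
\label{lem:division}
Let $r : B\to\R^n$ be smooth, with $r(0)=0$ and $Dr(0)=0$. Then $r(z) = S(z)z$ for a smooth map $S : B\to\Sym_n$ with $S(0)=0$.
\end{lemma}

\begin{proof}
Taylor's formula with integral remainder reads
\[
 r_a(z) = q_{abc}(z)\,z^bz^c,
 \qquad\text{where}\quad
 q_{abc}(z) := \int_0^1 (1-t)\,(\partial_b\partial_c r_a)(tz)\dd t .
\]
The functions $q_{abc}$ are smooth and symmetric in their last two indices. Hence
\[
 S_{ab}(z) := \big(q_{abc}(z) + q_{bac}(z) - q_{cab}(z)\big)z^c
\]
is smooth, symmetric in $a$ and $b$, and zero at the origin. Exchanging the summation indices $b$ and $c$ shows that $q_{bac}z^bz^c = q_{cab}z^bz^c$. Therefore $S_{ab}z^b = q_{abc}z^bz^c = r_a$.
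\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:crit}]
Fix a chart in which $m$ corresponds to $\bar x$, and let $\bar G$ be as in \eqref{eq:iii}. We have $X(\bar x) = Y(\bar x) = 0$. Since $DY(\bar x) = \bar G\,DX(\bar x)$ is invertible, so is $DX(\bar x)$. By the inverse function theorem, $X$ maps an open neighbourhood $U$ of $\bar x$ diffeomorphically onto a ball $B$ centred at the origin. The map
\[
 r := (Y - \bar G X)\circ (X|_U)^{-1} : B\to\R^n
\]
satisfies $r(0)=0$, and $Dr(0)=0$ by \eqref{eq:iii}. Take $S$ from Lemma \ref{lem:division} and define
\[
 G(x) := \bar G + S\big(X(x)\big), \qquad x\in U .
\]
Then $G$ is smooth and symmetric, and
\[
 G(x)X(x) = \bar G X(x) + r\big(X(x)\big) = Y(x).
\]
As $G(\bar x) = \bar G$, the matrix $G(x)$ is positive definite near $\bar x$. There it is the matrix, in the fixed chart, of the desired metric.
\end{proof}

This completes the proof of Theorem \ref{thm:main}. Writing $Q_{abc} := q_{abc}\circ X$ turns the definition of $G$ into \eqref{eq:formula}.

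\begin{remark}
If $X$ and $Y$ are real analytic in the chart, then so are $(X|_U)^{-1}$, $r$ and $q_{abc}$ near the origin. In that case our local metric is analytic near $\bar x$, like the one in \cite{BM}.
\end{remark}

\section{Metrics of class \texorpdfstring{$C^k$}{Ck}}
\label{sec:Ck}

The formula in Lemma \ref{lem:division} uses two derivatives of $r$, while Theorem \ref{thm:Ck} allows the loss of only one. We therefore apply the lemma to a Taylor polynomial of $r$ and correct the remainder directly. This division into two steps follows \cite[Section 5]{BM}. The correction we use is Powell's symmetric Broyden update; see \cite{DM}.

\begin{lemma}
\label{lem:division-k}
Let $k\geq0$, and let $r : B\to\R^n$ be of class $C^{k+1}$, with $r(0)=0$ and $Dr(0)=0$. Then $r(z) = S(z)z$ for a map $S : B\to\Sym_n$ of class $C^k$ with $S(0)=0$.
\end{lemma}

\begin{proof}
Lemma \ref{lem:division} applies to the Taylor polynomial of $r$ of order $k+1$ at the origin. The problem is linear in $r$, so we may subtract this polynomial and assume that
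\[
 \partial^\mu r(z) = o\big(|z|^{k+1-|\mu|}\big) \quad\text{as } z\to0,
 \qquad\text{for all multi-indices with } |\mu|\leq k+1 .
\]
Put $S(0):=0$ and, for $z\neq0$,
\[
 S(z) := \frac{r(z)z^\intercal + z\,r(z)^\intercal}{|z|^2}
 - \frac{z^\intercal r(z)}{|z|^4}\,zz^\intercal .
\]
Then $S(z)$ is symmetric and $S(z)z = r(z)$. Each entry of $S$ is a sum of products $r_c\,\theta$, where $\theta$ is smooth on $\R^n\setminus\{0\}$ and homogeneous of degree $-1$. Since $\partial^\nu\theta(z) = O(|z|^{-1-|\nu|})$, the Leibniz rule gives
\[
 \partial^\mu S(z) = o\big(|z|^{k-|\mu|}\big) \quad\text{as } z\to0,
 \qquad |\mu|\leq k .
\]
Thus each of these derivatives extends continuously by zero to the origin. For $|\mu|<k$ the extension is $o(|z|)$, so it is differentiable at the origin with derivative zero. By induction on $|\mu|$, the extensions are the derivatives of $S$ on all of $B$. Hence $S$ is of class $C^k$.
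\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Ck}]
The proof of necessity in Section \ref{sec:proof} used only that $g$ is continuous and that $X$ and $Y$ are differentiable. For sufficiency, note that the metric \eqref{eq:BFGS} is of class $C^{k+1}$. In the proof of Theorem \ref{thm:crit}, the maps $(X|_U)^{-1}$ and $r$ are now of class $C^{k+1}$. Using Lemma \ref{lem:division-k} in place of Lemma \ref{lem:division}, we obtain a solution of class $C^k$ near each critical point. Gluing with a smooth partition of unity, as before, yields a solution of class $C^k$ on $M$.
\end{proof}

\end{document}
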